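\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Short proofs for real loci of loop groups]
{Short proofs of the Jeffrey--Mare theorems on real loci of based loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An involution of a compact simply connected Lie group $G$ that inverts a maximal torus $T$ determines an involution $\tau$ of the based loop group $\Omega(G)$. Jeffrey and Mare showed that $\Omega(G)$ and $\Omega(G)^\tau$ have the same image under the $T\times S^1$ moment map, and that their mod 2 cohomology rings, ordinary and equivariant, agree after halving degrees. We give simpler proofs of both theorems. The first is reduced to an explicit rotation of loops and the intermediate value theorem. No convexity theorem is assumed, and that of Atiyah and Pressley comes out of the argument. The second is reduced to the Morse theory of geodesics and a parity count on a sphere. It needs neither the Bruhat decomposition, nor the Quillen--Mitchell theorem, nor cohomology frames.
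\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a nontrivial compact Lie group $G$ that is connected and simply connected, a maximal torus $T$, and an $\Ad(G)$-invariant inner product on the Lie algebra $\fg$. Write $\ft$ for the Lie algebra of $T$ and $S^1=\bR/2\pi\bZ$. The based loop group $\Omega(G)$ consists of the maps $\gamma:S^1\to G$ of Sobolev class $H^1$ with $\gamma(0)=1$. The torus $T\times S^1$ acts on it by
$$((t,\varphi).\gamma)(\theta)=t\,\gamma(\theta+\varphi)\gamma(\varphi)^{-1}t^{-1},$$
with moment map $\Phi=(p,E):\Omega(G)\to\ft\oplus\bR$, where\footnote{In \cite{JM} these formulas are written with $\gamma^{-1}\gamma'$. The substitution $\gamma(\theta)\mapsto\gamma(-\theta)^{-1}$ exchanges the two versions and commutes with the involution $\tau$ below, so the choice affects none of our statements.}
$$p(\gamma)=\frac1{2\pi}\int_0^{2\pi}{\rm pr}_\ft(\gamma'\gamma^{-1})\,d\theta,
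\qquad
E(\gamma)=\frac1{4\pi}\int_0^{2\pi}|\gamma'\gamma^{-1}|^2\,d\theta .$$

Suppose that $\sigma$ is an involutive automorphism of $G$ with $\sigma(t)=t^{-1}$ on $T$, such as complex conjugation on $SU(n)$. Put
$$\tau(\gamma)(\theta)=\sigma(\gamma(-\theta)).$$
We call a loop \emph{real} if it belongs to the fixed point set $\Omega(G)^\tau$. The purpose of this paper is to simplify the proofs of the two main theorems of Jeffrey and Mare \cite{JM}. The first is an analogue of a theorem of Duistermaat \cite{Du} on compact symplectic manifolds.

\begin{theorem}[\cite{JM}]\label{first}
The sets $\Phi(\Omega(G)^\tau)$ and $\Phi(\Omega(G))$ are equal.
\end{theorem}

\noindent{\bf Remarks.}
1. The proof in \cite{JM} combines the convexity theorem of Atiyah and Pressley \cite{AP} with that of Terng \cite{Te} for isoparametric submanifolds of Hilbert space. The theory of polar actions is needed in order to apply the latter. Holden \cite{Hol} later treated algebraic loops and the non-abelian moment map, by applying convexity theorems for singular projective varieties to Schubert varieties. The proof in Section \ref{convex} uses only the root decomposition of $\fg$, the alcoves in $\ft$, and the existence of shortest geodesics in $G$.

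2. Filling a polytope with segments that join a point to its mirror image is a classical idea, associated with the theorems of Horn \cite{Hor} and Kostant \cite{Kos}. Kac--Moody versions of those theorems are due to Kac and Peterson \cite{KP} and, for regular elements and including the split real case, to Zellhofer and K\"ohl \cite{ZK}. Our simplification is to regard a value of $\Phi$ as a quadratic function on $\ft$, a squared distance function of the kind used in \cite{Te}. The image is then described by a single inequality between functions, and its faces never have to be classified.

3. The same proof answers the question about arbitrary involutions raised in \cite[Remark 1 after Theorem 1.1]{JM}; see Section \ref{general}.

\medskip

The second theorem concerns cohomology. Here $T_2=\{t\in T: t^2=1\}$, and $\bZ_2\subset S^1$ is the subgroup of order two.

\begin{theorem}[\cite{JM}]\label{second}
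There are degree-halving isomorphisms of rings
\begin{align*}
&(a)\quad H^{2*}(\Omega(G);\bZ_2)\simeq H^*(\Omega(G)^\tau;\bZ_2),\\
&(b)\quad H^{2*}_{T\times S^1}(\Omega(G);\bZ_2)\simeq H^*_{T_2\times\bZ_2}(\Omega(G)^\tau;\bZ_2).
\end{align*}
\end{theorem}

\noindent{\bf Remarks.}
1. The proof in \cite{JM} passes to algebraic loops by the theorem of Quillen and Mitchell \cite{Mi}, computes $\tau$ in coordinates on the Bruhat cells, and then applies the theory of conjugation spaces of Hausmann, Holm, and Puppe \cite{HHP}. Section \ref{cohom} uses none of these results. Beyond basic algebraic topology it quotes only general Morse theory, stated as Theorem \ref{morse}.

2. The Morse function we use is that of Bott \cite{Bo} and Bott and Samelson \cite{BS}; see also \cite{Koc}. The halving of its indices is as in \cite{Du}, and Morse theory is used in \cite{HHP} to find conjugation cells in compact Hamiltonian manifolds. The statements of Propositions \ref{ring} and \ref{borel} are essentially contained in \cite{HHP}. There the multiplicativity is derived from a cohomology frame in $\bZ_2$-equivariant cohomology. Here it follows by applying the parity of degrees, a classical fact of Smith theory, to the diagonal map.

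3. With $K=G^\sigma$, the map $\gamma\mapsto\gamma|_{[0,\pi]}K$ is a homotopy equivalence from $\Omega(G)^\tau$ to $\Omega(G/K)$. In this way Theorem \ref{second} strengthens an equality of Betti numbers from \cite{BS}; see \cite[Corollary 1.3]{JM}. We have nothing to add to that deduction.

\medskip

\noindent{\bf Note.} We write $e^X$ for $\exp X$, and $\sigma$ also for the induced automorphism of $\fg$. The group $G$ carries the bi-invariant metric given by the inner product. Homology and cohomology always have coefficients in $\bZ_2$.

\section{The moment image of $\Omega(G)^\tau$}\label{convex}

\subsection{Convexity for $(\Omega(G),\tau,T\times S^1)$}

We recall some facts about compact groups \cite[Chapter V]{BtD}. The algebra $\fg$ is the orthogonal sum of $\ft$ and of planes $\fg_\alpha$, one for each pair of roots $\pm\alpha\in\ft^*$. An element $x\in\ft$ acts on $\fg_\alpha$ by $\ad x=\alpha(x)J$, where $J$ is a quarter turn. The \emph{walls} are the hyperplanes $\{\alpha=n\}$ in $\ft$, with $n\in\bZ$. A point on no wall is \emph{regular}. The closures of the components of the regular set are compact convex polytopes, the \emph{alcoves}. By a \emph{vertex} we mean a vertex of some alcove.

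Because $G$ is simply connected, the lattice
$$\Lambda=\{\lambda\in\ft : e^{2\pi\lambda}=1\}$$
is the orbit of $0$ under the group generated by the reflections in the walls, and each alcove contains exactly one point of $\Lambda$. We identify $\lambda\in\Lambda$ with the loop $\theta\mapsto e^{\theta\lambda}$, which is real.

Identify $\ft\oplus\bR$ with the affine space $Q$ of functions on $\ft$ of the form
$$x\mapsto\tfrac12|x|^2-\langle p,x\rangle+E,\qquad (p,E)\in\ft\oplus\bR .$$
This space is preserved by composition with isometries of $\ft$, and the difference of two of its members is an affine function. The point $\Phi(\gamma)$ becomes
\begin{equation}\label{fgamma}
f_\gamma(x)=\frac1{4\pi}\int_0^{2\pi}|\gamma'\gamma^{-1}-x|^2\,d\theta
=\frac1{4\pi}\int_0^{2\pi}\bigl|\bigl(e^{-\theta x}\gamma(\theta)\bigr)'\bigr|^2\,d\theta .
\end{equation}
Thus $f_\gamma(x)$ is the energy of the path $e^{-\theta x}\gamma(\theta)$, which runs from $1$ to $e^{-2\pi x}$. Set
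$$m(x)=\min_{\lambda\in\Lambda}f_\lambda(x)=\min_{\lambda\in\Lambda}\tfrac12|x-\lambda|^2,
\qquad P=\{f\in Q: f\ge m\}.$$
The function $m$ is continuous, bounded, and invariant under the reflections in the walls. We shall see that both sets in Theorem \ref{first} equal $P$.

\begin{lemma}\label{lower}
(a) For regular $x$, the geodesics $[0,2\pi]\to G$ from $1$ to $e^{-2\pi x}$ are the paths $e^{\theta(\lambda-x)}$ with $\lambda\in\Lambda$.

(b) For every $\gamma\in\Omega(G)$ we have $f_\gamma\in P$.

(c) On each alcove, $m$ agrees with a single $f_\lambda$.
\end{lemma}

\begin{proof}
(a) Such a geodesic is $e^{\theta Y}$ with $e^{2\pi Y}=e^{-2\pi x}$. Then $Y$ is fixed by $\Ad(e^{2\pi x})$, whose fixed space is $\ft$. Hence $Y\in\ft$ and $Y+x\in\Lambda$.

(b) A shortest geodesic has the least energy among paths with the same ends. So (a) gives $f_\gamma(x)\ge m(x)$ for regular $x$, and by continuity for all $x$.

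(c) Let $x$ be interior to an alcove $C$. A point of $\Lambda$ outside $C$ is strictly separated from $x$ by a wall, and its mirror image in that wall is closer to $x$. So the point of $\Lambda$ nearest to $x$ is the one in $C$.
\end{proof}

We need one more fact about loops. It is proved in Section \ref{rotation}.

\begin{propo}\label{segment}
Let $\gamma\in\Omega(G)$ and let $s$ be the reflection in a wall. Every point of the segment $[f_\gamma,f_\gamma\circ s]\subset Q$ equals $f_\eta$ for some $\eta\in\Omega(G)$. If $\gamma$ is real, $\eta$ can be chosen real.
\end{propo}

The rest is Euclidean geometry.

\begin{propo}\label{fill}
Let $R\subset Q$. Suppose that on each alcove $m$ agrees with a member of $R$, and that $[g,g\circ s]\subset R$ whenever $g\in R$ and $s$ is the reflection in a wall. Then $P\subset R$.
\end{propo}

\begin{proof}
For $f\in P$, the function $f-m=\max_\lambda(f-f_\lambda)$ is nonnegative, convex, and affine on each alcove. Its zero set $Z(f)$ is therefore convex. We prove that $f\in R$ by descending induction on $\dim Z(f)$, with $\dim\emptyset=-1$.

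Suppose first that $Z(f)$ contains a regular point $x$, as it must if it has full dimension. Near $x$ we have $m=g$ for some $g\in R$. The affine function $f-g$ has a local minimum equal to $0$ at $x$, so $f=g$.

Otherwise the convex set $Z(f)$ is covered by the locally finite family of walls, and so lies in one of them. (If $Z(f)$ is empty, take any wall.) Write this wall as $\{a=0\}$ with $a$ affine, and let $s$ be the reflection in it. On the discrete set of vertices where $a>0$, the quotient $(f-m)/a$ is positive. It tends to infinity, since $f-m$ grows quadratically. Hence it attains a minimum $\delta>0$ at some vertex $v$. Put
$$g=f-\delta a .$$
On $\{a\le0\}$ we have $g\ge f\ge m$. On an alcove in $\{a\ge0\}$ the function $g-m$ is affine and nonnegative at the vertices. Thus $g\in P$. Moreover $Z(g)$ contains both $Z(f)$ and the point $v$, which is off the wall. So $\dim Z(g)>\dim Z(f)$, and $g\in R$ by induction.

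The affine function $g\circ s-g$ vanishes on the wall, so $g\circ s=g+ba$ for some $b\in\bR$. Evaluating at $sv$ gives
$$g(sv)+b\,a(sv)=g(v)=m(v)=m(sv)\le f(sv)=g(sv)+\delta\,a(sv).$$
Since $a(sv)<0$, we get $b\ge\delta>0$. Therefore $f=g+\delta a$ lies in $[g,g\circ s]\subset R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
By Lemma \ref{lower}(c) and Proposition \ref{segment}, we may apply Proposition \ref{fill} to $R=\Phi(\Omega(G)^\tau)$. Together with Lemma \ref{lower}(b), this gives
\[P\subset\Phi(\Omega(G)^\tau)\subset\Phi(\Omega(G))\subset P.\qedhere\]
\end{proof}

Proposition \ref{fill} also applies to the convex hull of the $f_\lambda$, because $f_\lambda\circ s=f_{s\lambda}$. As $P$ is convex and contains every $f_\lambda$, it equals this hull. This is the convexity theorem of Atiyah and Pressley.

\subsection{Rotation of a loop about a wall}\label{rotation}

\begin{proof}[Proof of Proposition \ref{segment}]
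Let the wall be $\{\alpha=n\}$, and choose a point $y$ on it. The involution $\sigma$ anticommutes with $\ad x$ for all $x\in\ft$. Hence it preserves $\fg_\alpha$ and anticommutes with $J$, so it fixes a unit vector $X\in\fg_\alpha$. The vector $h=[X,JX]$ commutes with $\ft$ and therefore lies in $\ft$. It satisfies
$$\langle h,x\rangle=\langle[x,X],JX\rangle=\alpha(x)\qquad(x\in\ft).$$
The operator $\ad X$ kills $\ker\alpha$, sends $JX$ to $h$, and sends $h$ to $-|h|^2JX$. Put
$$k_\epsilon=e^{\epsilon\pi X/|h|},\qquad 0\le\epsilon\le1 .$$
Then $\Ad(k_\epsilon)$ fixes $\ker\alpha$ pointwise, and $\Ad(k_1)h=-h$. So $\Ad(k_1)$ acts on $\ft$ as the linear part of $s$. Also $\sigma(k_\epsilon)=k_\epsilon$, and $k_\epsilon$ commutes with $e^{2\pi y}$ because $\alpha(y)\in\bZ$. It follows that
\begin{equation}\label{rot}
\gamma_\epsilon(\theta)=e^{\theta y}\,k_\epsilon\,e^{-\theta y}\,\gamma(\theta)\,k_\epsilon^{-1}
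\end{equation}
is a based loop, which is real if $\gamma$ is. Clearly $\gamma_0=\gamma$.

If $x,\tilde x\in\ft$ satisfy $y-x=\Ad(k_\epsilon)(y-\tilde x)$, then
$$e^{-\theta x}\gamma_\epsilon(\theta)=k_\epsilon\bigl(e^{-\theta\tilde x}\gamma(\theta)\bigr)k_\epsilon^{-1},$$
and so $f_{\gamma_\epsilon}(x)=f_\gamma(\tilde x)$ by (\ref{fgamma}). For $x$ on the wall we may take $\tilde x=x$. Hence the continuous curve $\epsilon\mapsto f_{\gamma_\epsilon}$ stays on the line $f_\gamma+\bR(\alpha-n)$ in $Q$. For $\epsilon=1$ and any $x$ we may take $\tilde x=sx$. Hence the curve runs from $f_\gamma$ to $f_\gamma\circ s$. By the intermediate value theorem it covers the segment between them.
\end{proof}

\section{(Equivariant) cohomology ring of $\Omega(G)^\tau$}\label{cohom}

\subsection{Cohomology of conjugation complexes}

In this subsection all spaces are Hausdorff and carry an involution, always denoted by $\tau$. The terms $\tau$-map, $\tau$-homotopy and $\tau$-equivalence mean equivariant map, homotopy and homotopy equivalence. We use the standard gluing facts in their equivariant form (see \cite[\S\S1--2]{Lu}). Namely, $\tau$-homotopic attaching maps give $\tau$-equivalent spaces, and a map of pushout diagrams along equivariant cofibrations that is a $\tau$-equivalence on each of the three terms induces a $\tau$-equivalence of the pushouts.

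Following \cite{HHP}, a \emph{conjugation cell} is the closed unit ball $D_n\subset\bC^n$ with complex conjugation. A product of two conjugation cells is equivariantly homeomorphic to a conjugation cell. By a \emph{conjugation complex} we mean a finite CW complex $X$ whose characteristic maps are all $\tau$-maps $D_n\to X$. Write $X_n$ for its $2n$-skeleton. Then $X^\tau$ is a CW complex with $n$-skeleton $X_n^\tau$, having one $n$-cell $d^\tau$ for each $2n$-cell $d$ of $X$. Call a space \emph{good} if it is $\tau$-equivalent to a conjugation complex.

We also use $\bZ_2$-CW complexes, in which each cell is either fixed pointwise or exchanged with another cell. The unit ball and sphere of a Euclidean space with an orthogonal involution form a finite $\bZ_2$-CW pair.

\begin{lemma}\label{cellular}
(a) A $\tau$-map between two finite $\bZ_2$-CW complexes, or between two conjugation complexes, is $\tau$-homotopic to a cellular map.

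(b) Attaching a conjugation cell to a good space along any $\tau$-map of its boundary gives a good space.
\end{lemma}

\begin{proof}
Let $(L,L_0)$ be a finite $\bZ_2$-CW pair. Suppose that $(X,A)$ is $(\dim L)$-connected and $(X^\tau,A^\tau)$ is $(\dim L^\tau)$-connected. Then any $\tau$-map $(L,L_0)\to(X,A)$ can be pushed into $A$ by a $\tau$-homotopy relative to $L_0$. Indeed, take the cells in order of dimension. Push a fixed cell into $A^\tau$ within $X^\tau$. For an exchanged pair, push one cell into $A$ and move the other symmetrically.

Applied to successive skeleta, this proves (a) for $\bZ_2$-CW complexes. If $X$ is a conjugation complex, then $(X,X_n)$ is $(2n+1)$-connected and $(X^\tau,X_n^\tau)$ is $n$-connected. Taking $A=X_n$ and $(L,L_0)=(D_n,\partial D_n)$ gives the rest of (a), by induction over the cells of the source. Taking $(L,L_0)=(\partial D_{n+1},\emptyset)$ shows that any attaching map of $D_{n+1}$ can be pushed into $X_n$. By the gluing facts this proves (b).
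\end{proof}

\begin{lemma}\label{parity}
Let $S$ be the unit sphere of a Euclidean space with an orthogonal involution, with $\dim S^\tau\ge1$. A $\tau$-map $g:S\to S$ and its restriction $g^\tau:S^\tau\to S^\tau$ have the same degree modulo $2$.
\end{lemma}

\begin{proof}
We may assume that $g$ is cellular for a $\bZ_2$-CW structure. By the Hopf trace formula over $\bZ_2$, its trace on the cellular chains of $S$ is $1+\deg g$, and its trace on those of $S^\tau$ is $1+\deg g^\tau$. The cells outside $S^\tau$ come in pairs with equal diagonal entries, so the two traces agree.
\end{proof}

\begin{propo}\label{ring}
For good spaces $Y$ there is a degree-halving ring isomorphism $\kappa:H^{2*}(Y)\to H^*(Y^\tau)$, natural with respect to $\tau$-maps.
\end{propo}

\begin{proof}
It suffices to construct a natural $\kappa$ for conjugation complexes $X$. Identify $D_n/\partial D_n$ with the unit sphere $S_n$ of $\bC^n\oplus\bR\subset\bC^{n+1}$. This is an equator of $\partial D_{n+1}$ and has the same fixed point set.

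The cellular boundary of $X$ vanishes, since all cells have even dimension. We claim that the mod 2 boundary of $X^\tau$ vanishes too. On $1$-cells this holds because the attaching maps $\partial D_1\to X_0$ are constant. For $n\ge1$, the incidence number of an $(n+1)$-cell and an $n$-cell of $X^\tau$ is the degree on fixed point sets of the composite
$$\partial D_{n+1}\longrightarrow X_n\longrightarrow S_n\hookrightarrow\partial D_{n+1}.$$
Here the first arrow is the attaching map, and the second collapses the complement of one open $2n$-cell. The composite is not surjective, so it has degree $0$. The claim follows from Lemma \ref{parity}.

The cells thus form bases of both homology groups. Let $\kappa$ be the additive isomorphism that sends the class dual to $d$ to the class dual to $d^\tau$.

Let $g:X\to X'$ be a $\tau$-map of conjugation complexes, which we may take to be cellular. For $n\ge1$, each matrix entry of $g^*$ on $H^{2n}$ is the degree of a $\tau$-map
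$$S_n\longrightarrow X_n/X_{n-1}\longrightarrow X'_n/X'_{n-1}\longrightarrow S_n .$$
The corresponding entry of $(g^\tau)^*$ on $H^n$ is the degree of the same map on $S_n^\tau$. The two agree by Lemma \ref{parity}, and for $n=0$ they agree trivially. So $\kappa$ is natural.

Finally, $X\times X$ is a conjugation complex and $(d\times d')^\tau=d^\tau\times(d')^\tau$, so $\kappa$ preserves cross products. The diagonal $\Delta:X\to X\times X$ is a $\tau$-map. Hence
\[\kappa(a\smile b)=\kappa\Delta^*(a\times b)=(\Delta^\tau)^*(\kappa a\times\kappa b)=\kappa a\smile\kappa b.\qedhere\]
\end{proof}

Let $\cT=U(1)^r$ and $\cT_2=\{\pm1\}^r$. The torus $\cT$ acts freely on $\Sigma_N=(S^{2N+1})^r\subset(\bC^{N+1})^r$, on which we let $\tau$ be complex conjugation.

\begin{propo}\label{borel}
Let $\cT$ act on a good space $Y$, with $\tau(t.y)=t^{-1}.\tau(y)$. Then $(\Sigma_N\times Y)/\cT$, with the involution $[v,y]\mapsto[\tau v,\tau y]$, is good. Its fixed point set is $(\Sigma_N^\tau\times Y^\tau)/\cT_2$.
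\end{propo}

\begin{proof}
The space is a bundle with fibre $Y$ over $(\bC P^N)^r$. The characteristic map of each standard cell $D$ of the base lifts to a $\tau$-map $j:D\to\Sigma_N$, namely a product of maps $z\mapsto(z,\sqrt{1-|z|^2},0,\dots,0)$. So adding $D$ to a subcomplex of the base attaches $D\times Y$ to the total space, along the $\tau$-map $(z,y)\mapsto[j(z),y]$ on $\partial D\times Y$. By the gluing facts we may replace $Y$ in these two products by a $\tau$-equivalent conjugation complex $X$. The step then consists of finitely many attachments of conjugation cells, the products of $D$ with the cells of $X$. By Lemma \ref{cellular}(b) the total space is good.

A point $w\in\Sigma_N\times Y$ represents a fixed point exactly when $\tau w=t.w$ for some $t\in\cT$. In that case $t_1.w$ is fixed by $\tau$ exactly when $t_1^2=t$, because the action is free. These square roots form one coset of $\cT_2$. So the natural map from $(\Sigma_N^\tau\times Y^\tau)/\cT_2$ to the fixed point set is a continuous bijection. It is closed, since the orbit map of a compact group is closed.
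\end{proof}

\subsection{Morse theory on $\Omega(G)$}

We quote the following general results. For (a) see \cite{Pa} and \cite[Chapter 2]{Kl}; for (b) see \cite[\S4]{Wa}.

\begin{theo}\label{morse}
(a) The $H^1$ paths joining two given points of a compact Riemannian manifold form a Hilbert manifold, complete in the metric $\int(|v|^2+|\nabla v|^2)$. The energy is smooth on it and satisfies the Palais--Smale condition. Its critical points are the geodesics. Each has finite index, and is nondegenerate if its ends are not conjugate along it.

(b) Let $\tau$ be an isometric involution of a complete Riemannian Hilbert manifold. Let $F\ge0$ be a smooth $\tau$-invariant function satisfying the Palais--Smale condition, whose critical points are nondegenerate, of finite index, and fixed by $\tau$. For a regular value $\rho$, the set $\{F\le\rho\}$ is obtained from the empty set by finitely many steps of two kinds: passing to a $\tau$-equivalent space, and attaching along a $\tau$-map the unit ball of the negative space of the Hessian at a critical point, with the involution $d\tau$.
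\end{theo}

A based loop is determined by $u=\gamma'\gamma^{-1}$. The element $(t,\varphi)$ sends $u(\theta)$ to $\Ad(t)u(\theta+\varphi)$, and $\tau$ sends it to $-\sigma(u(-\theta))$. Hence
\begin{equation}\label{compat}
\tau((t,\varphi).\gamma)=(t^{-1},-\varphi).\tau(\gamma).
\end{equation}
Note that $\sigma$ is an isometry of $\fg$, since it is one on $\ft$ and every vector is conjugate into $\ft$. Fix a regular $x\in\ft$. By (\ref{fgamma}), the function
$$F(\gamma)=f_\gamma(x)$$
is invariant under both $T\times S^1$ and $\tau$.

\begin{propo}\label{sublevel}
For each regular value $\rho$ of $F$, the space $\{F\le\rho\}$ is good.
\end{propo}

\begin{proof}
The substitution $c(\theta)=e^{-\theta x}\gamma(\theta)$ identifies $\Omega(G)$ with the manifold of $H^1$ paths from $1$ to $e^{-2\pi x}$, and $F$ with the energy. On these paths $T$ acts by conjugation, and $\tau$ acts by
$$c(\theta)\mapsto e^{-2\pi x}\sigma(c(2\pi-\theta)).$$
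Both actions are isometric. By Lemma \ref{lower}(a) the critical points are the loops $\lambda\in\Lambda$, which are fixed by $T$ and by $\tau$. They are nondegenerate, because no $\alpha(\lambda-x)$ is an integer and so $\exp$ is nonsingular at $2\pi(\lambda-x)$.

Let $V$ be the negative space of the Hessian at $\lambda$. It is finite dimensional and invariant under $T$ and $d\tau$. A tangent vector at $\lambda$ that is fixed by $T$ comes from a variation $e^{\epsilon v(\theta)+\theta(\lambda-x)}$ with $v(\theta)\in\ft$. The energy of this variation is
$$\frac1{4\pi}\int_0^{2\pi}|\lambda-x+\epsilon v'|^2\,d\theta,$$
a convex function of $\epsilon$. So $V$ has no nonzero $T$-fixed vector, and a generic element of $\ft$ acts invertibly on $V$. By (\ref{compat}) it anticommutes with $d\tau$, and therefore exchanges the two eigenspaces of $d\tau$ in $V$. These have equal dimension, so the unit ball of $V$ is a conjugation cell. Now apply Theorem \ref{morse}(b) and Lemma \ref{cellular}(b).
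\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Identify $T\times S^1$ with $\cT$, so that $T_2\times\bZ_2=\cT_2$. Choose regular values $\rho_N$ increasing to infinity, and put $\Omega_N=\{F\le\rho_N\}$. Propositions \ref{sublevel}, \ref{borel} and \ref{ring} give ring isomorphisms
\begin{align*}
H^{2*}(\Omega_N)&\simeq H^*(\Omega_N^\tau),\\
H^{2*}\bigl((\Sigma_N\times\Omega_N)/\cT\bigr)&\simeq H^*\bigl((\Sigma_N^\tau\times\Omega_N^\tau)/\cT_2\bigr).
\end{align*}
By naturality they commute with restriction from stage $N+1$ to stage $N$. The unions of these four sequences of spaces are $\Omega(G)$, $\Omega(G)^\tau$, and their Borel constructions for $\cT$ and $\cT_2$. A compact subset of any of the unions lies in a finite stage: $F$ is bounded on it, and in the last two cases its image in $(\bC P^\infty)^r$ lies in a finite subcomplex. So the homology of each union is the direct limit. Since the coefficients form a field, its cohomology is the inverse limit in each degree. Passing to the limit gives (a) and (b).
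\end{proof}

\section{An example and two extensions}

\subsection{An example}
For $G=SU(2)$ with complex conjugation, identify $\ft$ with $\bR$ and scale the metric so that $\Lambda=\bZ$. The walls are the points of $\frac12\bZ$, and $P$ is the unbounded polygon with vertices $(n,\frac12n^2)$, $n\in\bZ$. Rotating the loop $\lambda=n$ about the wall $n+\frac12$ sweeps out the edge from the $n$th vertex to the next. Rotation about the wall $0$ is conjugation by $SO(2)$, and it sweeps out the horizontal chord from $(p,E)$ to $(-p,E)$. These two rotations fill $P$.

\subsection{Algebraic loops}
The induction in Proposition \ref{fill} has at most $\dim T+1$ steps. So every value of $\Phi$ is attained by a real loop obtained from a homomorphism $S^1\to T$ by at most $\dim T+1$ rotations (\ref{rot}). In a unitary representation of $G$, the entries of $e^{\theta y}k_\epsilon e^{-\theta y}$ are $2\pi$-periodic finite sums of exponentials, hence Laurent polynomials in $e^{i\theta}$. Thus the real algebraic loops already have image $P$. This was asked in \cite{JM} and was answered by Holden \cite{Hol}.

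\subsection{Arbitrary involutions}\label{general}
Now let $\sigma$ be any involutive automorphism of $G$, and define $\tau$ as before. Let $\fp\subset\fg$ be the $(-1)$-eigenspace of $\sigma$, let $\fa$ be a maximal abelian subspace of $\fp$, and choose $T$ with $\fa\subset\ft$. For $A=\exp\fa$, the moment map of $A\times S^1$ is $\Phi_A=({\rm pr}_\fa\circ p,E)$.

\begin{propo}
The sets $\Phi_A(\Omega(G)^\tau)$ and $\Phi_A(\Omega(G))$ are equal.
\end{propo}

\begin{proof}
If $\fa=0$, then $\sigma$ is the identity, and the real loops $e^{(1-\cos\theta)X}$, $X\in\fg$, have every energy in $[0,\infty)$. Assume $\fa\ne0$, and restrict all the functions of Section \ref{convex} to $\fa$. Then $f_\gamma$ represents $\Phi_A(\gamma)$. As walls take the hyperplanes $\{\beta=n\}$ in $\fa$, where $\beta$ is a nonzero restriction of a root and $n\in\bZ$. Each resulting alcove $C$ lies in an alcove of $\ft$. Lemma \ref{lower} does not involve $\sigma$. It shows that $m=\min_\gamma f_\gamma$, and that $m$ agrees on $C$ with a single $f_C\in Q$.

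The proof of Proposition \ref{segment} applies with $\fa$ in place of $\ft$, and with the sum of the planes $\fg_\alpha$ with $\alpha|_\fa=\beta$ in place of $\fg_\alpha$. Here $h=[X,JX]$ lies in $\fa$ because it lies in $\fp$ and commutes with $\fa$. In particular the set of all $f_\gamma$ is invariant under the reflections in the walls of $\fa$, and hence so is $m$.

It follows that $f_{C'}=f_C\circ s$ when $C$ and $C'$ share a facet and $s$ is the reflection in that facet. Also $f_C=f_0$ when $0\in C$. Any two alcoves are joined by a chain of adjacent ones, so every $f_C$ belongs to $R=\Phi_A(\Omega(G)^\tau)$. The proof of Proposition \ref{fill} now applies without change. It shows that $R$ contains every $f\in Q$ with $f\ge m$ on $\fa$, and therefore contains $\Phi_A(\Omega(G))$.
\end{proof}

\end{document}
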